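\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\bh}{B(\mathcal H)}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\md}{\mathbb M^{[d]}}
\newcommand{\bF}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Algebraic Approximation of Non-commutative Holomorphic Functions
\footnote{MSC 46L52, 47A60, 32E30. Key words: nc-functions, Runge's theorem, algebraic functions, property (T), quasidiagonality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

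\begin{document}
\maketitle

Abstract: We prove a Runge theorem in non-commuting variables. A bounded non-commutative function on a uniform neighborhood of an arbitrary compact set of matrices is, on a smaller such neighborhood, a uniform limit of algebraic functions. This can fail at an operator point. We also show that on a connected operator domain containing $0$, the operator and matrix function theories coincide.

\section{Introduction}

Which non-commutative holomorphic functions can be approximated by finite formulas? In one complex variable Runge's theorem supplies rational approximants on every compact set, whatever its shape. For functions of non-commuting variables, introduced by J.L.~Taylor \cite{tay} and treated at length in \cite{kvv}, approximation theorems have required special domains. We shall prove one that holds for every compact set of matrices.

All Hilbert spaces will be separable, and $\h$ is infinite dimensional. Let $\M_n$ be the $n$-by-$n$ matrices and let $\md$ be the disjoint union of the spaces $\M_n^d$. For a $d$-tuple of operators $y$ we put $\|y\|=\max_j\|y^j\|$. Direct sums, and products with a single operator, are taken coordinatewise.

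\begin{definition}
Let $F$ assign to each tuple $y$ in a set $D$ an operator on the space where $y$ acts. We call $F$ intertwining preserving (IP) if $TF(y)=F(z)T$ whenever $y,z\in D$ and $T$ is a bounded operator with $Ty=zT$. An IP function on a subset of $\md$ is called an nc-function.
\end{definition}

The first candidates for approximants are the free polynomials. Agler and McCarthy \cite{amop} proved that they approximate the sequentially strongly continuous IP functions on balanced domains in $\bh^d$, and Augat and McCarthy \cite{aum} removed the hypothesis of strong continuity. There is also an Oka--Weil theorem for polynomial polyhedra \cite{amgl}, Hermite interpolation at semisimple matrix points \cite{klvv}, and a theorem of Pascoe for functions that preserve invariant subspaces \cite{pas}.

In general, though, polynomials fail even locally. In \cite[Thm.~7.7]{amif} a function $g$ is constructed near a pair $a$ of $2$-by-$2$ matrices so that $g(a)$ is not in the algebra generated by $a$. That algebra is closed under inversion, so rational functions fail as well. Agler and McCarthy conclude that one has to choose between polynomial approximation and the implicit function theorem. One can instead use realization formulas, which exist near every matrix point \cite{ams,kmt}, but their coefficients are operators on infinite dimensional spaces.

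The function $g$ is the solution of a polynomial equation. Our main result says that such solutions are all that is missing.

\begin{definition}\label{defalg}
A function $G$ on a set $D$ of $d$-tuples is algebraic if there are free polynomials $p=(p^1,\dots,p^m)$ in $d+m$ variables $(z,w)$, and bounded IP functions $W=(W^1,\dots,W^m)$ on $D$ with $W^1=G$, such that for every $z\in D$,
\[
p(z,W(z))=0\quad\text{and the derivative } D_wp(z,W(z)) \text{ is invertible.}
\]
\end{definition}

Here the derivative acts on $m$-tuples of operators on the space of $z$. Rational functions are algebraic near the points where they are defined. Algebraic functions are the analogues of the Nash functions of complex analysis (see \cite{dls} for approximation by these), and of the algebraic series of Chomsky and Sch\"utzenberger \cite{cs}.

For $K\subseteq\md$, let $N_r(K)$ be the set of matrix tuples at distance less than $r$ from some finite direct sum of points of $K$.

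\medskip
\noindent{\bf Theorem \ref{thmmat}.} {\em Let $K\subseteq\md$ be compact, and let $f$ be a bounded nc-function on $N_r(K)$. Then for some $\eps>0$, $f$ is a uniform limit on $N_\eps(K)$ of algebraic functions.}
\medskip

No convexity or connectedness is assumed, and the convergence is uniform over matrices of all sizes. Taking $K$ to be a point describes the uniformly analytic functions of \cite{kvv}, called fat holomorphic in \cite{amif}. They are exactly the functions obtained locally from free polynomials by one use of the implicit function theorem, followed by a uniform limit.

The proof takes place on operator tuples. Say that $x\in\bh^d$ has \emph{infinite multiplicity} if it is unitarily equivalent to $x^{(\infty)}=x\oplus x\oplus\cdots$, and that it is \emph{block diagonal} if it is unitarily equivalent to a direct sum of matrix tuples. The main new step is Theorem~\ref{thmgap}: an invariant subspace that is almost invariant for all IP functions on a ball, in a uniform sense, is invariant for them. When $x$ has blocks of bounded size, this lets us adjoin finitely many functions as new coordinates, after which polynomial approximation holds (Theorem~\ref{thmrunge}). The bound on the size cannot be dropped.

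\medskip
\noindent{\bf Theorem \ref{thmcounter}.} {\em There are a block diagonal pair $x\in\bh^2$ of infinite multiplicity, and an IP function $F$ on a ball about $x$, such that $\|F(x)-G(x)\|\ge\frac16\|F(x)\|>0$ for every function $G$ that is algebraic on some ball about $x$.}
\medskip

The example is a matrix coefficient of the inverse of a linear pencil built from a group with property (T). No pencil with coefficients in an exact $C^*$-algebra would do (Proposition~\ref{propexact}).

Our last result shows how general operator points can still be reached from matrices. Call an open set $D\subseteq\bh^d$ an \emph{operator domain} if the direct sum of any sequence from a compact subset of $D$ is unitarily equivalent to a point of $D$. Let $D^\flat$ be the set of matrix tuples that occur as direct summands of points of $D$. Call a function on $D^\flat$ \emph{locally bounded on $D$} if every point of $D$ has a neighborhood $U\subseteq D$ such that the function is bounded on $U^\flat$.

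\medskip
\noindent{\bf Theorem \ref{thmext}.} {\em Let $D$ be a connected operator domain that contains a block diagonal tuple, for instance $0$. Restriction to $D^\flat$ is a bijection from the IP functions on $D$ onto the nc-functions on $D^\flat$ that are locally bounded on $D$. It preserves the supremum norm.}
\medskip

Agler and McCarthy ask in \cite[\S2]{amop} whether an IP function is determined by its values on matrices, and whether every bounded nc-function extends to operators. They answer these questions for connected polynomial polyhedra containing $0$, within the class of sequentially strongly continuous functions. Theorem~\ref{thmext} answers both for all connected operator domains containing $0$, with $D^\flat$ as the set of matrix points.

\section{IP functions on balls}

A tuple $y$ is a \emph{part} of a set $D\subseteq\bh^d$ if there are $\hat y\in D$ and an isometry $V_y$ with $\hat yV_y=V_yy$ and $V_y^*\hat y=yV_y^*$. If $F$ is IP on $D$, put $F(y)=V_y^*F(\hat y)V_y$. Suppose $Ty=zT$ for two parts $y,z$. Then $V_zTV_y^*$ intertwines $\hat y$ and $\hat z$, and it follows that $TF(y)=F(z)T$. In particular $F(y)$ is well defined. We always regard $F$ as an IP function on all parts of $D$. It respects unitary equivalence and finite or countable direct sums. An algebraic function remains algebraic on parts, because at a direct sum $D_wp$ acts on each matrix block separately.

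In this section and the next, $x\in\bh^d$ has infinite multiplicity, $B_s=B_s(x)$ is the open ball of radius $s$ about $x$, and $\A$ is the algebra of IP functions on $B_r$. Any tuple at distance less than $s$ from a direct sum of copies of $x$ is unitarily equivalent to a point of $B_s$. For a finite matrix $\bF$ over $\A$, let $\|\bF\|_s=\sup_{y\in B_s}\|\bF(y)\|$. Operators on $\h$ multiply such matrices entry by entry.

The first lemma is standard; see \cite[Ch.~2]{kvv} and \cite{amop,aum}.

\begin{lemma}\label{lemdelta}
Each $F\in\A$ is holomorphic, and is bounded on $B_s$ for $s<r$. For $y,z\in B_r$ there are linear maps $\Delta_jF(y,z)$ on $\bh$, $1\le j\le d$, such that
\begin{align}
F(y)T-TF(z)&=\sum_j\Delta_jF(y,z)[y^jT-Tz^j],\label{eqdiff}\\
S\,\Delta_jF(y,z)[T]\,R&=\Delta_jF(y',z')[STR]\quad\text{if } Sy=y'S,\ zR=Rz'.\label{eqcov}
\end{align}
If $y,z\in B_s$ and $s<t<r$, then for every matrix $\bF$ over $\A$,
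\begin{equation}\label{eqbound}
\|\Delta_j\bF(y,z)[T]\|\le\frac{\|\bF\|_t}{t-s}\|T\|,\qquad
\|\bF(y)T-T\bF(z)\|\le\frac{\|\bF\|_t}{t-s}\|yT-Tz\|.
\end{equation}
\end{lemma}

\begin{proof}
The direct sum of a sequence in $B_s$ is a part of $B_r$, so $F$ is bounded on $B_s$. Intertwining with the inclusion of the first summand and the projection onto the second shows that, for small $h$,
\[
F\begin{bmatrix}y&h\\0&z\end{bmatrix}=\begin{bmatrix}F(y)&\Delta F(y,z)[h]\\0&F(z)\end{bmatrix}
\]
for some operator $\Delta F(y,z)[h]$. Diagonal intertwiners show that it is homogeneous in $h$, so it extends to all $h$, and they give the covariance \eqref{eqcov}. Conjugating $y\oplus z$ by $\left[\begin{smallmatrix}I&T\\0&I\end{smallmatrix}\right]$ gives $F(y)T-TF(z)=\Delta F(y,z)[yT-Tz]$. Taking $\|h\|=t-s$ gives the estimates, so $F$ is continuous. As $\lambda^{-1}(F(y+\lambda h)-F(y))=\Delta F(y+\lambda h,y)[h]$, the function $F$ is G\^ateaux differentiable, hence holomorphic. Finally $\Delta F(y,z)[h]$ is a corner of the derivative at $y\oplus z$. So it is linear in $h$, and we write it as $\sum_j\Delta_jF(y,z)[h^j]$.
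\end{proof}

By \cite{arv}, for every $y\in\bh^d$ there are finite rank positive contractions $e_n$ such that
\begin{equation}\label{eqqc}
e_n\to I\ \text{strongly},\qquad\|ye_n-e_ny\|\to0 .
\end{equation}

\begin{lemma}\label{lemssoc}
Each $F\in\A$ is sequentially strongly continuous on $B_s$ for $s<r$. Hence so is each map $T\mapsto\Delta_jF(y,z)[T]$.
\end{lemma}

\begin{proof}
Let $y_k\to y$ strongly in $B_s$. Since $e_n$ has finite rank, \eqref{eqbound} gives
\[
\limsup_k\|F(y_k)e_n-e_nF(y)\|\le C\|ye_n-e_ny\| .
\]
The operators $F(y_k)$ are uniformly bounded, so letting $n\to\infty$ shows that $F(y_k)\to F(y)$ strongly. For the last assertion, apply this to the triangular tuples in the previous proof.
\end{proof}

We shall use Voiculescu's theorem \cite{voi76} in the following form. Let $\sigma$ and $\pi$ be unital representations of a separable $C^*$-algebra, where $\sigma$ is faithful and has no non-zero compact operator in its range. Then there are unitaries $u_k$ with $u_k^*(\sigma(a)\oplus\pi(a))u_k\to\sigma(a)$ in norm for every $a$.

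The next argument goes back to Voiculescu and to Hadwin \cite{had}. Part (ii) is a uniform version of a result of Pascoe \cite{pas}.

\begin{prop}\label{proppoly}
Let $F\in\A$.

(i) $F(x)$ lies in the unital $C^*$-algebra $C^*(x)$ generated by $x$.

(ii) Suppose that for every $y\in B_r$, every closed subspace invariant for $y$ is invariant for $F(y)$. Then $F$ is a uniform limit of free polynomials on $B_s$ for each $s<r$.
\end{prop}

\begin{proof}
Let $y\in B_r$, and let $\pi$ be a unital representation of $A=C^*(y,F(y))$. Apply Voiculescu's theorem with $\sigma(a)=a^{(\infty)}$. Taking $a=y^j$ shows that $\pi(y)$ is a part of $B_r$, and by continuity of $F$,
\[
u_k^*\big(F(y)^{(\infty)}\oplus F(\pi(y))\big)u_k\to F(y)^{(\infty)}.
\]
Comparing this with the case $a=F(y)$, we get $F(\pi(y))=\pi(F(y))$.

Now suppose that $F(y)$ is not in a closed unital subalgebra $A_0\subseteq A$ that contains $y$. Some bounded functional annihilates $A_0$ but not $F(y)$, and it has the form $\langle\pi(\cdot)\xi,\zeta\rangle$. The closure of $\pi(A_0)\xi$ is then invariant for $\pi(y)$ but not for $F(\pi(y))$.

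If $A_0=C^*(y)$, this subspace reduces $\pi(y)$, which contradicts the IP property. This proves (i).

If the conclusion of (ii) fails, list the free polynomials with coefficients in $\mathbb Q+i\mathbb Q$ as $p_k$, and choose $c>0$ and $y_k\in B_s$ with $\|F(y_k)-p_k(y_k)\|\ge c$. Let $y\in B_r$ be unitarily equivalent to $\oplus y_k$. Then $F(y)$ is not in the closed unital algebra generated by $y$. This is impossible, because the hypothesis of (ii) passes to parts.
\end{proof}

\section{Almost invariant subspaces are invariant}

Fix $y\in B_{r/3}$ and an orthogonal projection $P$ with $P^\perp yP=0$. For $r/3\le s<r$, let $\theta(s)$ be the least constant such that
\[
\|P^\perp\bF(y)P\|\le\theta(s)\|\bF\|_s
\]
for all finite matrices $\bF$ over $\A$. The function $\theta$ is non-increasing and at most $1$. We shall show that it satisfies a quadratic inequality. The first step adapts the convexity argument behind Haagerup's factorization of completely bounded maps (see \cite[Ch.~5]{pis}).

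\begin{lemma}\label{lemslice}
For $z\in B_r$, let $\Lambda(z)$ be a bounded linear map from the finite rank operators on $\h$ to $\h^l$. Suppose that $S\Lambda(z)[T]=\Lambda(z')[ST]$ whenever $Sz=z'S$, and that $\|\Lambda(z)\|\le M$ for $z\in B_s$. Then for every finite rank $T$,
\[
\|P^\perp\Lambda(y)[PT]\|\le\theta(s)M\|T\| .
\]
\end{lemma}

\begin{proof}
Write $\xi e^*$ for the operator $\langle\cdot,e\rangle\xi$, and put $\phi_e(z)\xi=\Lambda(z)[\xi e^*]$. Then $\phi_e$ is a column over $\A$, and it is conjugate linear in $e$.

Fix $T$, and let $E=(\ker T)^\perp$ have dimension $n$. For $z\in B_s$ and a unit vector $\zeta\in\h^l$, define $X:E\to\h$ by $Xe=\phi_e(z)^*\zeta$. If $S$ is any operator that vanishes on $E^\perp$, then $\langle\Lambda(z)[S],\zeta\rangle=\tr(X^*S|_E)$. Therefore $\tr(X^*X)^{1/2}\le M$.

The set $\mathcal G$ of all operators $X^*X$ obtained in this way is convex: use $z_1\oplus z_2$ and $\sqrt{\lambda}\,\zeta_1\oplus\sqrt{1-\lambda}\,\zeta_2$. Given $\eta>0$, let $\Gamma_0$ maximize $\tr(\Gamma+\eta)^{1/2}$ on the closure of $\mathcal G$, and put $N=(\Gamma_0+\eta)^{1/2}$. Differentiating along the segment from $\Gamma_0$ to $\Gamma\in\mathcal G$ gives
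\begin{equation}\label{eqtr}
\tr(N^{-1}\Gamma)\le\tr(N^{-1}\Gamma_0)\le\tr N\le M+n\sqrt\eta=:M'.
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis of $E$ with $Ne_k=\nu_ke_k$, and let
\[
\Psi=[\,\nu_1^{-1/2}\phi_{e_1}\ \cdots\ \nu_n^{-1/2}\phi_{e_n}\,].
\]
Since $\|\Psi(z)^*\zeta\|^2=\tr(N^{-1}X^*X)$, we have $\|\Psi\|_s\le\sqrt{M'}$. Now $P^\perp\Lambda(y)[PT]$ is the image under $P^\perp\Psi(y)P$ of the vector $(\nu_k^{1/2}Te_k)_k$. By \eqref{eqtr} this vector has norm at most $\sqrt{M'}\,\|T\|$. So the image has norm at most $\theta(s)M'\|T\|$, and we let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lemquad}
If $r/3\le s<t<r$, then $\displaystyle\theta(t)\le\frac{d\|y\|}{t-s}\,\theta(s)^2$.
\end{lemma}

\begin{proof}
Let $\|\bF\|_t\le1$, put $M=1/(t-s)$, and fix $j$.

The map $F\mapsto F(\,\cdot^{\,*})^*$ shows that $\theta$ is unchanged when $(x,y,P)$ is replaced by $(x^*,y^*,P^\perp)$. Fix $z\in B_s$ and a unit vector $\zeta$. By \eqref{eqcov} and \eqref{eqbound}, Lemma~\ref{lemslice} applies, for this new triple, to
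\[
\Lambda(w)[T]=\big(\Delta_j\bF(z,w^*)[T^*]\big)^*\zeta,\qquad w\in B_r(x^*).
\]
Taking adjoints, we get for all $z\in B_s$ and all finite rank $T$,
\[
\|\Delta_j\bF(z,y)[TP^\perp]\,P\|\le\theta(s)M\|T\| .
\]
Next fix a unit vector $v$, and apply Lemma~\ref{lemslice}, for the original triple, to $\Lambda(z)[T]=\Delta_j\bF(z,y)[TP^\perp]Pv$. This gives
\[
\|P^\perp\Delta_j\bF(y,y)[PTP^\perp]\,P\|\le\theta(s)^2M\|T\| .
\]
By Lemma~\ref{lemssoc} this inequality holds for all $T\in\bh$. Since $yP-Py=-PyP^\perp$, formula \eqref{eqdiff} gives
\[
P^\perp\bF(y)P=-\sum_jP^\perp\Delta_j\bF(y,y)[Py^jP^\perp]\,P,
\]
and the lemma follows.
\end{proof}

\begin{theorem}\label{thmgap}
Let $\gamma=r/\big(12d(\|x\|+r)\big)$. If $\theta(r/3)<\gamma$, then $P^\perp F(y)P=0$ for every $F\in\A$.
\end{theorem}

\begin{proof}
Put $s_k=(2-2^{-k})r/3$ and $\beta_k=2^k\theta(s_k)/\gamma$. Lemma~\ref{lemquad} gives $\theta(s_{k+1})\le2^{k-1}\gamma^{-1}\theta(s_k)^2$, that is, $\beta_{k+1}\le\beta_k^2$. As $\beta_0<1$, we get $\theta(2r/3)\le\theta(s_k)\to0$. Every $F\in\A$ is bounded on $B_{2r/3}$, so the conclusion follows.
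\end{proof}

\section{Algebraic functions}

To use Theorem~\ref{thmgap}, we need to control $\theta$ by finitely many functions.

\begin{lemma}\label{lemfinite}
Let $x$ have infinite multiplicity and be block diagonal with blocks of bounded size. Let $0<s<r$ and $\eta>0$. There are $G^1,\dots,G^m\in\A$, and linear functionals $\lambda_i$ on $\A$ that are bounded for $\|\cdot\|_s$, such that for every matrix $\bF$ over $\A$,
\begin{equation}\label{eqfinite}
\Big\|\bF(x)-\sum_{i=1}^m\lambda_i(\bF)\otimes G^i(x)\Big\|\le\eta\|\bF\|_s .
\end{equation}
\end{lemma}

\begin{proof}
By grouping copies of blocks, we may assume that all blocks lie in one $\M_n^d$. Let $K$ be their closure, and let $U$ be the set of points of $\M_n^d$ at distance less than $s$ from $K$. Every point of $U$ is a part of $B_s$. So each $F\in\A$ restricts to an element of the $\M_n$-valued Bergman space of $U$, of norm at most $C\|F\|_s$.

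Choose $G^i\in\A$ whose restrictions form an orthonormal basis for the closure of $\A|_U$, and put $\lambda_i(F)=\langle F,G^i\rangle$. Restriction from the Bergman space to $C(K,\M_n)$ is compact, by Montel's theorem. Hence for large $m$,
\[
\Big\|F(b)-\sum_{i\le m}\lambda_i(F)G^i(b)\Big\|\le\frac{\eta}{n^2}\|F\|_s\qquad(F\in\A,\ b\in K).
\]
Each of the $n^2$ entries on the left is a linear functional of $F$. The norm of a functional does not increase when it is applied entrywise to matrices $\bF$. This gives \eqref{eqfinite} on every block of $x$.
\end{proof}

\begin{theorem}\label{thmrunge}
Let $x\in\bh^d$ have infinite multiplicity and be block diagonal with blocks of bounded size. Let $F$ be a $\bh$-valued function defined near $x$. The following are equivalent:

(i) $F$ is IP on some ball about $x$.

(ii) There are IP functions $G=(G^1,\dots,G^m)$ on a ball about $x$, with $G^1=F$, such that the map $(z,w)\mapsto G(z)$ is a uniform limit of free polynomial maps on a ball about $(x,G(x))$ in $\bh^{d+m}$.

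(iii) $F$ is a uniform limit of algebraic functions on some ball about $x$.

The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) hold for every $x$ of infinite multiplicity.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $F$ be IP on $B_r(x)$. Apply Lemma~\ref{lemfinite} with $s=r/3$ and $\eta=\gamma/2$. We may assume $G^1=F$, by adding $F$ to the list with the zero functional. The tuple $\tilde x=(x,G(x))$ has infinite multiplicity.

Let $\eps<s/2$, let $(y,w)\in B_\eps(\tilde x)$, and let $P$ be the projection onto an invariant subspace of $(y,w)$. Then
\[
\|P^\perp G^i(x)P\|=\|P^\perp(G^i(x)-w^i)P\|<\eps .
\]
By \eqref{eqbound} we also have $\|\bF(y)-\bF(x)\|\le(2\eps/s)\|\bF\|_s$. So \eqref{eqfinite} gives
\[
\theta(s)\le\frac{2\eps}{s}+\frac\gamma2+\eps\sum_i\|\lambda_i\| .
\]
Choose $\eps$ so that the right side is less than $\gamma$. This choice does not depend on $y$, $w$ or $P$. By Theorem~\ref{thmgap}, the range of $P$ is invariant for each $G^i(y)$. Now apply Proposition~\ref{proppoly}(ii) to the IP functions $(z,w)\mapsto G^i(z)$ on $B_\eps(\tilde x)$.

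(ii) $\Rightarrow$ (iii). Let the ball about $(x,G(x))$ have radius $\eps$. Choose $\eps'\le\eps$ so that $\|G(z)-G(x)\|<\eps/4$ on $B_{\eps'}(x)$. Given $0<\delta\le\eps/4$, choose an $m$-tuple $Q$ of free polynomials with $\|Q(z,w)-G(z)\|\le\delta$ on the ball of radius $\eps$.

Fix $z\in B_{\eps'}(x)$. The map $Q(z,\cdot)$ sends the closed ball $\{\|w-G(z)\|\le\eps/4\}$ into itself. On that ball, Cauchy's estimate gives $\|D_wQ\|\le2\delta/\eps\le1/2$. So the IP maps
\[
W_0=G,\qquad W_{k+1}(z)=Q(z,W_k(z))
\]
converge uniformly on $B_{\eps'}(x)$ to a bounded IP map $W$ with $W(z)=Q(z,W(z))$. We have $\|W-G\|\le\delta$. The polynomial map $p(z,w)=w-Q(z,w)$ has invertible derivative $I-D_wQ$ at $(z,W(z))$, so $W^1$ is algebraic.

(iii) $\Rightarrow$ (i). A pointwise limit of IP functions is IP.
\end{proof}

\begin{theorem}\label{thmmat}
Let $K\subseteq\md$ be compact, and let $f$ be a bounded nc-function on $N_r(K)$. Then for some $\eps>0$, $f$ is a uniform limit on $N_\eps(K)$ of algebraic functions.
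\end{theorem}

\begin{proof}
Let $x$ be the direct sum of a dense sequence in $K$ in which each term occurs infinitely often. Its blocks have bounded size, since $K$ is compact. Let $P_k$ project onto the first $k$ blocks. For $y\in B_r(x)$, the compression $y_k$ of $y$ to the range of $P_k$ lies in $N_r(K)$. Define $F(y)$ to be the weak operator limit of $f(y_k)P_k$ along a fixed free ultrafilter.

Suppose $y,z\in B_r(x)$ and $Ty=zT$. Let $e_n$ be as in \eqref{eqqc}, and put $T_k=P_kTe_nP_k$. As $k\to\infty$, we have $T_k\to Te_n$ and $z_kT_k-T_ky_k\to T(ye_n-e_ny)$ in norm. The proof of the second inequality in \eqref{eqbound} applies to $f$ at $y_k$ and $z_k$, with a constant $C$ independent of $k$. So
\[
\|F(z)Te_n-Te_nF(y)\|\le C\|T\|\,\|ye_n-e_ny\| .
\]
Letting $n\to\infty$ shows that $F$ is IP.

If $b\in N_\eps(K)$ and $\eps\le r$, we can replace finitely many blocks of $x$ by $b$ to get a point $y\in B_\eps(x)$. For large $k$, $b$ is a direct summand of $y_k$. Hence $b$ is a part of $B_\eps(x)$ and $F(b)=f(b)$. Now apply Theorem~\ref{thmrunge}.
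\end{proof}

For one large family of functions, no hypothesis on $x$ is needed. Recall that if $\mathcal C\subseteq B(\E)$ is a unital exact $C^*$-algebra, then the inclusion is a point-norm limit of finite rank completely positive contractions $\psi:\mathcal C\to B(\E)$ \cite[\S\S2.3, 3.9]{bo}.

\begin{prop}\label{propexact}
Let $L(z)=A_0\otimes I+\sum_jA_j\otimes z^j$, where the $A_j$ lie in a unital exact $C^*$-algebra $\mathcal C\subseteq B(\E)$. Let $\varphi$ be a bounded functional on $\mathcal C$. If $x$ has infinite multiplicity and $L(x)$ is invertible, then $F(z)=(\varphi\otimes\id)(L(z)^{-1})$ is a uniform limit of algebraic functions on a ball about $x$.
\end{prop}

\begin{proof}
We have $L(x)^{-1}\in\mathcal C\otimes_{\min}\bh$. So we can choose $\psi=\sum_{i=1}^m\varphi_i(\cdot)C_i$ with $\|I-(\psi\otimes\id)(L(x)^{-1})\,L(x)\|<1/2$. We may assume $\varphi_1=\varphi$, and extend each $\varphi_i$ to $B(\E)$.

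Put $G^i(z)=(\varphi_i\otimes\id)(L(z)^{-1})$ and $R(w)=\sum_iC_i\otimes w^i$. The $G^i$ are IP. On a ball about $(x,G(x))$ we have $\|I-R(w)L(z)\|<1/2$, and so
\[
L(z)^{-1}=\sum_{k\ge0}\big(I-R(w)L(z)\big)^kR(w)
\]
uniformly. Applying $\varphi_i\otimes\id$ to a partial sum gives a free polynomial. Thus condition (ii) of Theorem~\ref{thmrunge} holds.
\end{proof}

\section{Matrices of unbounded size}

\begin{theorem}\label{thmcounter}
There are a block diagonal pair $x\in\bh^2$ of infinite multiplicity, and an IP function $F$ on a ball about $x$, such that $\|F(x)-G(x)\|\ge\frac16\|F(x)\|>0$ for every function $G$ that is algebraic on some ball about $x$.
\end{theorem}

We shall build a Hartogs figure that no finite system of equations can tell is incomplete. The function $F$ will have a pole inside each of a family of circles. An algebraic function must extend across some of these circles, and by analytic continuation it then has no residue in the first one. The use of property (T) follows Wassermann \cite{was}; a similar operator is used to test entanglement in \cite{ahl}.

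\begin{proof}
We first allow a large number $d$ of variables.

(The representations.) Let $g_1,\dots,g_k$ be a symmetric generating set for $SL_3(\mathbb Z)$. By property (T) \cite{bhv}, there is $0<\kappa\le1$ such that, for every unitary representation $\pi$, the operator $\sum_j(I-\pi(g_j))$ has spectrum in $\{0\}\cup[\kappa,2k]$. Its kernel is the space of invariant vectors.

For each prime $\ell$, the group acts doubly transitively on the projective plane over $\mathbb F_\ell$. This gives an irreducible complex representation of dimension $\ell^2+\ell$ by real orthogonal matrices. List these, in order, as $\rho_1,\rho_2,\dots$. By a diagonal argument, choose $i_1<i_2<\cdots$ so that $\lim_n\|\rho_{i_n}(a)\|$ exists for every $a$ in the group algebra. Call $\rho_{i_2},\rho_{i_4},\dots$ \emph{reserved}. List all the others, in order, as $\pi_1,\pi_2,\dots$, and let $\pi_n$ act on $E_n=\C^{\nu_n}$ with standard basis $(e^n_a)$. Then $\nu_1=6$. No two consecutive $\rho_i$ are reserved, so $\nu_n<\nu_{n+1}\le16\nu_n$ by Bertrand's postulate.

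Let $\sigma=\oplus\pi_n$ act on $\E=\oplus E_n$, and let $Q_n$ project onto $E_n$. By Schur's lemma, $\sigma\otimes\rho$ has no invariant vector if $\rho$ is reserved, and the invariant vectors of $\sigma\otimes\pi_n$ are the multiples of
\[
\Phi_n=\nu_n^{-1/2}\sum_ae^n_a\otimes e^n_a .
\]
For $0\le i\le15$, define a partial isometry $V_i$ on $\E$ by $V_ie^n_a=e^{n+1}_{a+i\nu_n}$, where this means $0$ if the index exceeds $\nu_{n+1}$.

Let $\mathcal S$ be the span of all products of at most three of the operators $\sigma(g_j),V_i,V_i^*$, and let $A_1=I,A_2,\dots,A_d$ be a basis of $\mathcal S$. The map
\[
L(y)=\sum_jA_j\otimes y^j
\]
identifies $B(\K)^d$ with $\mathcal S\otimes B(\K)$ for each Hilbert space $\K$. The norms are equivalent, with constants independent of $\K$. For $\zeta\in\C$, let $y-\zeta$ be the tuple with $L(y-\zeta)=L(y)-\zeta$. For a representation $\rho$, define $b_\rho$ by
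\[
L(b_\rho)=\sum_j\big(I-\sigma(g_j)\otimes\rho(g_j)\big),
\]
and let $b_0$ be the scalar tuple with $L(b_0)=kI$.

(The paths.) Put $\tau=\kappa/578$. Fix $N$, and let $\K_N=E_1\oplus\dots\oplus E_N$. On $\E\otimes\K_N$ define, for $n\le N$,
\[
h_n=\sum_j\big(I-\sigma(g_j)\otimes\sigma(g_j)Q_n\big).
\]
This is $L$ of the direct sum of $b_{\pi_n}$ and copies of $b_0$. Its kernel is $\C\Phi_n$, and the rest of its spectrum is in $[\kappa,2k]$. For $n<N$, put $c_n=(\nu_n/\nu_{n+1})^{1/2}$ and
\[
R_n=c_n\sum_iV_i\otimes V_iQ_n,\qquad R_n'=c_n^{-1}V_0^*\otimes V_0^*Q_{n+1}.
\]
Both have square zero and norm at most $16$. Moreover $R_n\Phi_n=\Phi_{n+1}$ and $R'_n\Phi_{n+1}=\Phi_n$. So for $0\le\lambda\le1$ the positive operators
\[
(I-\lambda R_n)^*h_n(I-\lambda R_n),\qquad(I-\lambda R'_n)^*h_{n+1}(I-\lambda R'_n)
\]
have kernels spanned by $\Phi_n+\lambda\Phi_{n+1}$ and $\Phi_{n+1}+\lambda\Phi_n$, respectively. By the min-max principle, the rest of their spectrum is at least $\kappa/17^2=2\tau$. At $\lambda=1$ the kernels agree, so the segment between the two operators has the same spectral gap. These three arcs join $h_n$ to $h_{n+1}$ inside $\mathcal S\otimes B(\K_N)$.

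Concatenating, we get a path $\mathcal P_N$ in $B(\K_N)^d$ from $b_{\pi_1}\oplus b_0\oplus\dots\oplus b_0$ to $b_0\oplus\dots\oplus b_0\oplus b_{\pi_N}$. For $t\in\mathcal P_N$, the operator $L(t)$ is positive, with spectrum in $\{0\}\cup[2\tau,578k]$.

(The function.) Let
\[
K=\Big\{t-\zeta:\ t\in\bigcup_N\mathcal P_N,\ |\zeta|=\tau\Big\}\ \cup\ \Big\{b_\rho-\zeta:\ \rho\text{ reserved or }\rho=0,\ |\zeta|\le\tau\Big\}.
\]
This is a bounded set of matrix tuples on which $\|L^{-1}\|\le1/\tau$. Let $x$ be the direct sum of a countable dense subset of $K$, with each point repeated infinitely often. Let $\varphi$ be the vector state of $e^1_1$, and put
\[
F(y)=(\varphi\otimes\id)\big(L(y)^{-1}\big).
\]
This function is IP on a ball about $x$, and $\|F(x)\|\le1/\tau$.

If $G$ is IP on $B_r(x)$, it is holomorphic on the matrix tuples at distance less than $r$ from $K$, and $\|G(y)\|\le\|G(x)\|$ for $y\in K$. So
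\[
J_G(t)=\frac1{2\pi i}\oint_{|\zeta|=\tau}G(t-\zeta)\,d\zeta
\]
is holomorphic on a connected neighborhood of each $\mathcal P_N$. Since $\mathcal P_1=\{b_{\pi_1}\}$, we have $\|J_G(b_{\pi_1})\|\le\tau\|G(x)\|$. By the residue theorem,
\[
J_F(b_{\pi_1})=-(\varphi\otimes\id)(\Phi_1\Phi_1^*),
\]
which has norm $1/6$. It therefore suffices to prove that
\begin{equation}\label{eqres}
J_G(b_{\pi_1})=0\quad\text{for every algebraic }G,
\end{equation}
for then $\|F(x)-G(x)\|\ge1/(6\tau)$.

(Algebraic functions have no residue.) Let $N_n$ be defined by $\pi_{N_n}=\rho_{i_{2n+1}}$, and let $t_n$ be the final point of $\mathcal P_{N_n}$. For every polynomial $q$ in the variables and their adjoints,
\begin{equation}\label{eqstrong}
\limsup_n\ \max_{|\zeta|\le\tau}\|q(t_n-\zeta)\|\le\|q(x)\| .
\end{equation}
Indeed, by equicontinuity it is enough to treat a fixed $\zeta$. Then $q(b_\rho-\zeta)=\rho(a)$ for an element $a$ of the group algebra that does not depend on $\rho$. Its norm has the same limit along the $\rho_{i_{2n+1}}$ as along the reserved representations. For reserved $\rho$, and for $\rho=0$, the tuple $b_\rho-\zeta$ is in $K$. This proves \eqref{eqstrong}.

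Let $p$ and $W$ be as in Definition~\ref{defalg}, on a ball about $x$. Put $M=\|D_wp(x,W(x))^{-1}\|$. Let $C\ge1$ be a Lipschitz constant in $w$ for both $p$ and $D_wp$, valid for all tuples of norm at most $\|x\|+\|W(x)\|+2$. Choose $0<\eta<\delta\le1/2$ with
\[
8MC\delta\le1,\qquad16MC\eta\le\delta .
\]
By Proposition~\ref{proppoly}(i), there is a tuple $q$ of $*$-polynomials with $\|q(x)-W(x)\|<\eta$. Write $\Lambda_y=D_wp(y,q(y))$. Then $\Lambda_x$ is bounded below by $1/(2M)$.

We claim that if $n$ is large, then every $y=t_n-\zeta$ with $|\zeta|\le\tau$ satisfies $\|y\|<\|x\|+1$ and
\begin{equation}\label{eqnewton}
\|q(y)\|<\|W(x)\|+1,\qquad\|p(y,q(y))\|<C\eta,\qquad\|\Lambda_y^{-1}\|<4M .
\end{equation}
All but the last inequality follow from \eqref{eqstrong}. Suppose the last fails at points $y_n$, for infinitely many $n$. The spaces are finite dimensional, so there are tuples $T_n$ of norm one with $\|\Lambda_{y_n}T_n\|\le1/(4M)$. By \eqref{eqstrong}, $x\mapsto(y_n)$ defines a unital $*$-homomorphism $\pi$ from $C^*(x)$ to $\prod B(\K_{N_n})/\bigoplus B(\K_{N_n})$. Represent faithfully the separable $C^*$-algebra generated by $\pi(x)$ and $T=(T_n)$. We get $\|T\|=1$ and $\|\Lambda_{\pi(x)}T\|\le1/(4M)$. But by Voiculescu's theorem, $x\oplus\pi(x)$ is a norm limit of unitary conjugates of $x$. So $\Lambda_{x\oplus\pi(x)}$, and with it $\Lambda_{\pi(x)}$, is bounded below by $1/(2M)$. This contradiction proves the claim.

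Fix such an $n$. The inequalities persist on an open neighborhood $U$ of the disk $\{t_n-\zeta:|\zeta|\le\tau\}$ in $B(\K_{N_n})^d$. For $y\in U$, consider the map
\[
w\mapsto w-\Lambda_y^{-1}p(y,w)
\]
on the closed ball of radius $\delta$ about $q(y)$. Its derivative has norm at most $1/2$, and it moves the center by at most $\delta/4$. So $p(y,\cdot)$ has exactly one zero $\widetilde W(y)$ in this ball. This zero is within $\delta/2$ of the center, and $D_wp$ is invertible there. By uniqueness and the implicit function theorem, $\widetilde W$ is holomorphic on $U$.

The boundary circle of the disk lies in $K$, so $\|W-q\|<\eta$ on and near that circle. Hence $W=\widetilde W$ there. By Cauchy's theorem, $J_{W^1}$ vanishes in a neighborhood of $t_n$. By the identity theorem it vanishes along all of $\mathcal P_{N_n}$. The initial point of this path has $b_{\pi_1}$ as a direct summand, so \eqref{eqres} holds.

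(Two variables.) For a $d$-tuple $y$, let $\iota(y)=(u,v)$ be the pair of $d$-by-$d$ operator matrices in which $u=\operatorname{diag}(1,\dots,d)$, and $v$ is the cyclic shift plus $\operatorname{diag}(y^1,\dots,y^d)$. The matrix units $e_{jj}$ are polynomials in $u$, and $e_{j+1,j}=e_{j+1,j+1}ve_{jj}$, with indices modulo $d$. So there is a free polynomial map $\chi$ with $\chi(\iota(y))=y\oplus\dots\oplus y$ for all $y$.

The pair $\iota(x)$ is block diagonal and has infinite multiplicity, and $F\circ\chi$ is IP on a ball about it. Suppose $G$ is algebraic on such a ball, with system $(p,W)$. Taking block entries of $W(\iota(y))$ and of $p$ shows that the $(1,1)$ entry of $G(\iota(y))$ is an algebraic function of $y$. The inequality for $F$ at $x$ therefore gives the inequality for $F\circ\chi$ at $\iota(x)$.
\end{proof}

We do not know whether Theorem~\ref{thmrunge} holds for every $x$ of infinite multiplicity that generates an exact $C^*$-algebra.

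\section{Connected domains}

We need Voiculescu's homotopy invariance of quasidiagonality \cite{voi91}, in the following form \cite[Ch.~7]{bo}. Suppose that two $*$-homomorphisms defined on a separable unital $C^*$-algebra $A$ are homotopic, that one is injective, and that the other has quasidiagonal range. Then $A$ is quasidiagonal. Consequently, in any faithful unital representation of $A$ with no non-zero compact operators in its range, every tuple from $A$ is a norm limit of block diagonal tuples.

\begin{theorem}\label{thmext}
Let $D$ be a connected operator domain that contains a block diagonal tuple, for instance $0$. Restriction to $D^\flat$ is a bijection from the IP functions on $D$ onto the nc-functions on $D^\flat$ that are locally bounded on $D$. It preserves the supremum norm.
\end{theorem}

\begin{proof}
Let $D_0$ be the set of points of $D$ that have infinite multiplicity and are norm limits of block diagonal tuples. We first show that every $x\in D$ is a part of $D_0$.

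Choose a path $x_t$ in $D$ with $x_0$ block diagonal and $x_1=x$. Let $A\subseteq C([0,1],\bh)$ be the unital $C^*$-algebra generated by the coordinates of this path. The maps $\sigma_s:A\to C([0,1],\bh)$ given by $\sigma_s(a)(t)=a(st)$ form a homotopy. Here $\sigma_1$ is injective and $\sigma_0(A)\cong C^*(x_0)$ is quasidiagonal. So the direct sum of the $x_t^{(\infty)}$, over rational $t$, is a norm limit of block diagonal tuples. It is unitarily equivalent to a point of $D$, and it has $x$ as a summand.

(Restriction.) Let $F$ be IP on $D$. For $x\in D$, apply Lemma~\ref{lemdelta} at a point of $D$ unitarily equivalent to $x^{(\infty)}$. This shows that $F$ is continuous, and that its restriction is locally bounded on $D$. The restriction determines $F$ at block diagonal points, hence on $D_0$, hence on $D$. The same steps show that $F$ and its restriction have the same supremum.

(Extension.) Let $f$ be an nc-function on $D^\flat$ that is locally bounded on $D$. Let $X\in D$ have infinite multiplicity. Choose $\eps$ and $M$ so that $B_{2\eps}(X)\subseteq D$ and $\|f\|\le M$ on $B_{2\eps}(X)^\flat$. If $a,b\in B_\eps(X)^\flat$ and $\|h\|\le\eps$, then $\left[\begin{smallmatrix}a&h\\0&b\end{smallmatrix}\right]\in B_{2\eps}(X)^\flat$. As in Lemma~\ref{lemdelta}, this gives
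\begin{equation}\label{eqlip}
\|f(a)T-Tf(b)\|\le\frac M\eps\|aT-Tb\| .
\end{equation}
Define $f$ blockwise on block diagonal parts of $B_\eps(X)$. Compressing to finitely many blocks shows that \eqref{eqlip} holds for these too.

For $X\in D_0$, choose block diagonal $Y_n\to X$. By \eqref{eqlip} with $T=I$, the limit $F(X)=\lim f(Y_n)$ exists and does not depend on the choice. Suppose that $X,X'\in D_0$ and $TX=X'T$. Then $X\oplus X'$ is unitarily equivalent to a point of $D$ of infinite multiplicity. Applying \eqref{eqlip} at that point gives
\[
\|f(Y'_n)T-Tf(Y_n)\|\le C\|Y_n'T-TY_n\|\to0 .
\]
So $F$ is IP on $D_0$. It extends to the parts of $D_0$, which include all points of $D$ and of $D^\flat$.

Finally, let $a\in D^\flat$, and choose $X\in D_0$ and an isometry $V$ with $XV=Va$. By \eqref{eqlip}, $f(Y_n)V-Vf(a)\to0$. Hence $F(a)=f(a)$.
\end{proof}

Connectedness cannot be omitted. Let $D=\{y\in\bh:\|y^*y-I\|<1/2\}$. The function $y^{-1}$ is bounded on $D^\flat$. The bilateral shift $u$ is a norm limit of diagonal unitaries, so an IP extension would send $u$ to $u^{-1}$. The unilateral shift is also in $D$, so $u^{-1}$ would have to leave the Hardy space invariant, which it does not.

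\begin{cor}\label{corlast}
Let $F$ be IP on an operator domain $D$, and let $K\subseteq D^\flat$ be compact. Then $F$ is a uniform limit of algebraic functions on $N_\eps(K)$ for some $\eps>0$.
\end{cor}

\begin{proof}
Cover $K$ by finitely many small closed balls in $\md$. Varying the corresponding summands of finitely many points of $D$ over these balls gives a compact set $K'\subseteq D$ that has every point of $K$ as a part. Let $X\in D$ be unitarily equivalent to the direct sum of a dense sequence in $K'$, with each term repeated infinitely often. Choose $r$ with $B_{3r}(X)\subseteq D$. Then $N_r(K)$ consists of parts of $B_{2r}(X)$, where $F$ is bounded. Apply Theorem~\ref{thmmat}.
\end{proof}

So on a connected operator domain containing $0$, every IP function arises from algebraic functions by two passages to the limit, first that of Corollary~\ref{corlast} and then that of Theorem~\ref{thmext}.

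\end{document}
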